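\documentclass[twocolumn,prl,aps]{revtex4}
\usepackage{amsmath}
\begin{document}
\title{Further Comment on ``Metallization of Fluid Nitrogen and the Mott
Transition in Highly Compressed Low-Z Fluids'':
A Thermodynamic Limit on Dissociation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\noaffiliation
\maketitle

The composition of a diatomic fluid near metallization is still difficult
to establish, and shock reverberation experiments do not measure it. Chau
et al.\ \cite{chau} interpreted their conductivity data for nitrogen as a
Mott transition in a fluid that is already monatomic at 80~GPa. Bastea
\cite{bastea} objected that this assumption lacked support. We show that
the second law excludes it unless the mixing of atoms and molecules behind
the early shocks is strongly nonideal, by an amount that we bound from
below. With ideal mixing there and Bastea's estimates for those shocks,
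fewer than $48\%$ of the nuclei can be atoms at 80~GPa. This limit needs no
equation of state, density, temperature or dissociation energy for the
final state.

The argument of Ref.~\cite{bastea} is our starting point. Using the model
of Ross \cite{ross}, it finds dissociation fractions of about $10^{-10}$
behind the first shock (14~GPa) and $3\times10^{-3}$ behind the reshock
(41~GPa). The remaining step to 80~GPa is made plausible by the small
further rise in temperature, and by the $30$--$40\%$ of molecules that
survive on the calculated Hugoniot \cite{ross,mazevet}. Later work has
emphasized polymerization \cite{rogers}. Simulations predict a transition
to a polymeric liquid, ending at a critical point near 75~GPa and 4500~K,
with continuous dissociation at higher temperatures \cite{boates,driver}.
Diamond anvil experiments place the transition at substantially higher
pressure \cite{weck,jiang}. These studies give much more detail than an
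inequality can, but the composition is either computed with an approximate
density functional or inferred under other conditions. We know of no
earlier bound that carries the composition behind an early shock over to
the end of a reverberation.

Our result holds for any homonuclear diatomic fluid compressed
adiabatically by plane shocks. Let $P_i,V_i,E_i,S_i,T_i$ describe the
equilibrium state behind shock $i$, and let $\Delta u_i$ be the magnitude
of the jump in particle velocity across it. Extensive quantities refer to
two nuclei, of total mass $M$. Choose an early state $r$ as a reference,
denote the final state by $f$, and put
\begin{equation}
A=E_f-E_r+P_r(V_f-V_r). \label{A}
\end{equation}
By an atom we mean a nucleus that belongs to no molecule or larger
cluster. Let $\eta$ be the mole fraction of atoms in state $r$, and $x$
the fraction of nuclei that are atoms in state $f$. If the shocks are
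stable, then
\begin{align}
A&\le \tfrac12(P_f-P_r)(V_r-V_f) \label{chord}\\
 &\le \tfrac12M\Delta u_r^2
 \left(\frac{P_f-P_r}{P_r-P_{r-1}}\right)^2. \label{lax}
\end{align}
If atoms, molecules and any larger clusters mix ideally, in all
proportions, at the single point $(P_r,T_r)$, then
\begin{equation}
x\le\frac{1+A/k_BT_r}{2\ln(1/\eta)}. \label{main}
\end{equation}
Together these involve no property of the final state except its pressure.
The proof combines three classical tools: the stability condition of Lax
\cite{lax}, the principle of minimum work \cite{landau}, and the relative
entropy form of the free energy of an ideal reacting mixture \cite{horn}.

To obtain Eqs.~(\ref{chord}) and (\ref{lax}), let
$m_i=(P_i-P_{i-1})/\Delta u_i$ be the mass flux through shock $i$. The
Rankine--Hugoniot relations are
\begin{align*}
V_{i-1}-V_i&=M(P_i-P_{i-1})/m_i^2,\\
E_i-E_{i-1}&=\tfrac12(P_i+P_{i-1})(V_{i-1}-V_i).
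\end{align*}
Set $m(P)=m_i$ for $P_{i-1}<P\le P_i$. Summing over $i>r$ gives
\begin{equation}
\frac{V_r-V_f}{M}=\int_{P_r}^{P_f}\!\frac{dP}{m^2},\quad
\frac{A}{M}=\int_{P_r}^{P_f}\!\frac{P-P_r}{m^2}\,dP. \label{sum}
\end{equation}
A stable shock is supersonic relative to the fluid ahead and subsonic
relative to the fluid behind \cite{lax}. State $i$, with density $\rho_i$
and sound speed $c_i$, lies behind shock $i$ and ahead of shock $i+1$, so
$m_i\le\rho_ic_i\le m_{i+1}$. Thus $m(P)$ never decreases. With
$\bar P=(P_r+P_f)/2$, the product
$(P-\bar P)[m(P)^{-2}-m(\bar P)^{-2}]$ is nowhere positive, and
integrating it gives Eq.~(\ref{chord}). Using $m\ge m_r$ in the first
integral of Eq.~(\ref{sum}) then gives Eq.~(\ref{lax}).

The second law turns this into a restriction on composition. Let $g(x)$ be
the minimum of $E+P_rV-T_rS$ over all states with atomic fraction $x$.
This is the Gibbs energy at $(P_r,T_r)$ with $x$ held fixed, and its
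lowest value is the equilibrium one, $G_r=E_r+P_rV_r-T_rS_r$. The final
state is among those over which the minimum is taken, and $S_f\ge S_r$.
Therefore
\begin{equation}
g(x)-G_r\le A-T_r(S_f-S_r)\le A. \label{work}
\end{equation}
No model has entered so far. However much the bond is weakened in the
final state, the work $A$ must cover the cost of producing the same atoms
at the reference pressure and temperature.

We now evaluate that cost for an ideal mixture. Let $n_j$ be the number of
clusters N$_j$ per two nuclei, so that $\sum_jjn_j=2$ and $n_1=2x$. Put
$n=\sum_jn_j$ and $y_j=n_j/n$. At $(P_r,T_r)$ the Gibbs energy is
$G=\sum_jn_j(\mu_j^0+k_BT_r\ln y_j)$, with arbitrary $\mu_j^0$. The
equilibrium mole fractions $y_j^r$ obey $\mu_j^0+k_BT_r\ln y_j^r=jG_r/2$.
Eliminating the $\mu_j^0$ gives
\begin{equation}
G-G_r=k_BT_r\sum_jn_j\ln(y_j/y_j^r). \label{rel}
\end{equation}
By the log-sum inequality applied to the terms $j\ge2$, the sum is at
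least $nD(y_1)=2xD(y_1)/y_1$, where
\[
D(y)=y\ln\frac{y}{\eta}+(1-y)\ln\frac{1-y}{1-\eta}.
\]
The function $D$ is convex with $D(\eta)=D'(\eta)=0$. For $y\ge\eta$ it
follows that $yD'-D\ge(y-\eta)D'-D\ge0$, so $D(y)/y$ is nondecreasing.
Every cluster other than an atom has at least two nuclei, whence
$n\le1+x$ and $y_1\ge2x/(1+x)$. For $x\ge x_\eta\equiv\eta/(2-\eta)$ we
conclude that $g(x)-G_r\ge k_BT_rI(x)$, with
\[
I(x)=2x\ln\frac{2x}{(1+x)\eta}
+(1-x)\ln\frac{1-x}{(1+x)(1-\eta)} .
\]
Equation~(\ref{work}) becomes
\begin{equation}
I(x)\le A/k_BT_r. \label{sharp}
\end{equation}
This bounds $x$ from above, because
\begin{equation}
I'(x)=\ln\frac{4x^2(1-\eta)}{(1-x^2)\eta^2} \label{slope}
\end{equation}
is positive for $x>x_\eta$.

For the closed form, note that $I(x)\ge2x\ln(1/\eta)-s(x)$, where $k_Bs$
is the entropy of mixing $2x$ atoms with $1-x$ molecules. Gibbs'
inequality gives $s\le-2x\ln q-(1-x)\ln(1-q)$ for every $0<q<1$. The
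choice $q^2=1-q$ yields $s\le-2\ln q<0.97$, which proves
Eq.~(\ref{main}) for $x\ge x_\eta$. For smaller $x$ it holds because
$x<\eta<1/[2\ln(1/\eta)]$.

Equation~(\ref{sharp}) is the best possible bound in terms of $A$, $T_r$
and $\eta$. Take an ideal mixture of atoms and molecules with
$E=CT+x\epsilon$, $S=C\ln T+k_Bs(x)$ and $V=v-x\delta$, where $C$,
$\epsilon$ and $v>\delta>0$ are constants. Compress it isentropically to
any $x<1$. The two sides of Eq.~(\ref{sharp}) then differ by
$(C/k_B)(\tau-1-\ln\tau)$, with $\tau=T_f/T_r$. Since
$|\ln\tau|<k_B/C$, the difference vanishes as $C\to\infty$.
Equation~(\ref{lax}) is attained by a medium of constant impedance. We do
not claim that one fluid attains both.

For nitrogen at 80~GPa we take the pressures and dissociation estimates
from Ref.~\cite{bastea}. They correspond to $\eta=2\times10^{-10}$ for
$r=1$ and $\eta=6\times10^{-3}$ for $r=2$. For the other inputs we adopt
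the following rounded ranges. The initial volume is 1.238~cm$^3$/g. The
particle velocity is 2.95--3.10~km/s at 14~GPa on the nitrogen Hugoniot
\cite{nellis}, and 1.00--1.15~km/s at 41~GPa in the sapphire anvil
\cite{marsh}. Hence $1.8\le\Delta u_2\le2.1$~km/s, and the jump conditions
give $0.55\le V_1\le0.62$~cm$^3$/g and $V_2\le0.50$~cm$^3$/g. Only lower
limits are needed for the temperatures. We use $T_1\ge2000$~K, below the
Hugoniot value \cite{nellis,winey}, and $T_2\ge4000$~K. For comparison,
the final temperatures are reported to be near 7000~K \cite{chau}, and
$T_2$ to be within a tenth of $T_f$ \cite{bastea}. In converting units,
1~eV per two nuclei is 3.444~kJ/g.

With the reshock as reference, Eq.~(\ref{lax}) gives
$A\le\frac12(2.1\times39/27)^2$~kJ/g, which is below 1.34~eV. Thus
$A/k_BT_2<3.89$, and
\begin{equation}
x<\frac{4.89}{10.23}<0.48 . \label{number}
\end{equation}
In a description with only atoms and molecules, as in
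Refs.~\cite{chau,bastea}, more than half of the fluid is therefore
molecular. The exclusion of $x=1$ is insensitive to the inputs. Varying
them one at a time, Eq.~(\ref{sharp}) would allow $x=1$ only for
$\eta>0.14$, over twenty times the estimate, or for $T_2<1600$~K, or for
$\Delta u_2>3.4$~km/s. The last value exceeds the jump that a perfectly
rigid anvil would produce.

\begin{table}
\caption{Bounds for nitrogen. For ideal mixing $x<x_*$, since $I(x_*)$
exceeds the upper limit listed for $A/k_BT_r$. For arbitrary mixing,
$x=1$ requires $w>w_*$; see Eq.~(\ref{w}). Pressures are in GPa, and $A$
and $w_*$ in eV per two nuclei. Row (a) uses no final density. The others
assume $\rho_f\le3.9$~g/cm$^3$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccccccc}
 &$P_f$&$P_r$&$A$&$A/k_BT_r$&$x_*$&$I(x_*)$&$w_*$\\ \hline
(a)& 80&41&1.34&3.89&0.48&3.95&2.1\\
(b)& 80&14&3.49&20.3&0.48&20.4&4.2\\
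(c)& 80&41&2.77&8.04&0.84&8.05&0.7\\
(d)&120&14&6.46&37.5&0.86&37.9&1.2
\end{tabular}
\end{ruledtabular}
\end{table}

This case is row (a) of Table~\ref{tab}. Two variants follow if the
density at 80~GPa does not exceed the 3.9~g/cm$^3$ assigned to
metallization \cite{chau,bastea}, so that $V_f\ge0.256$~cm$^3$/g. First,
all information about the reshock can be dropped. Equation~(\ref{chord})
with $r=1$ gives $A\le33(0.62-0.256)$~kJ/g and again $x<0.48$, row (b).
Second, the stability condition can be dropped, which matters if a phase
transition splits the later waves. Any monotonic adiabatic compression at
stresses up to $P_f$ has $A\le(P_f-P_r)(V_r-V_f)$. For $r=2$ this is at
most $39(0.50-0.256)$~kJ/g, and $x<0.84$, row (c).

Some condition on mixing is unavoidable, here or in any argument from the
early shocks. Given a fluid with Gibbs energy $G(P,T)$, one can add a
monatomic phase with Gibbs energy $G-(P-P_*)\delta$, where $P_r<P_*<P_f$
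and $\delta>0$. The early states are unchanged and the mechanical response
changes arbitrarily little as $\delta\to0$, yet $x=1$. We can, however,
say how large the departure from ideality must be. For an arbitrary fluid,
let $w\ge0$ be any energy such that $g(x)-G_r\ge k_BT_rI(x)-wx^2$ for all
$x\ge x_\eta$. Equation~(\ref{work}) gives
\begin{equation}
k_BT_rI(x)-wx^2\le A. \label{w}
\end{equation}
Complete dissociation thus requires $w\ge2k_BT_r\ln(1/\eta)-A$. At 80~GPa
this means both $w>2.1$~eV at the reshock conditions and $w>4.2$~eV at the
first-shock conditions.

To put these values in context, consider a regular mixture of atoms and
molecules, with excess Gibbs energy $wx(1-x)$. Subtracting the tangent at
equilibrium leaves $k_BT_rI(x)-w(x-x_\eta)^2$. Since
$I''=2/[x(1-x^2)]$ has minimum $3\sqrt3$, the mixture is miscible in all
proportions exactly when $w\le\frac32\sqrt3\,k_BT_r$, which is 0.9~eV at
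4000~K. Equation~(\ref{w}) then applies with $w<2.6\,k_BT_r$. For $r=2$,
the function $I(x)-2.6x^2$ exceeds 3.90 at $x=0.55$ and increases beyond
it, by Eq.~(\ref{slope}). Every such mixture therefore has $x<0.55$. A
volume-dependent dissociation energy, as in Ref.~\cite{ross}, also
contributes to $w$, and we have no first-principles upper limit on $w$ for
real nitrogen. One consequence is free of this uncertainty and of the
values of $\eta$ and $T_2$. By Eqs.~(\ref{lax}) and (\ref{work}), the
fluid can be monatomic at 80~GPa only if, already at the reshock
conditions, the Gibbs energy of the monatomic fluid lies within 0.67~eV
per atom of equilibrium.

The bound also reaches the metallization point at 120~GPa, where
Ref.~\cite{bastea} gave no estimate of the composition. Impedance matching
\cite{nellis,marsh} puts the first shock of that experiment near 29~GPa.
We allow it a pressure $P'\le30$~GPa and a volume
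$V'\le0.53$~cm$^3$/g. Its Hugoniot energy and Eq.~(\ref{chord}) give
\[
E_f-E_0\le\tfrac12P'(V_0-V_f)+\tfrac12P_f(V'-V_f).
\]
Equation~(\ref{work}) requires only that $S_f\ge S_r$, and not that the
sample pass through state $r$. On the principal Hugoniot
$T\,dS=Mu^2\,dU/U$, where $u$ and $U$ are the particle and shock
velocities, so the entropy increases with $U$. The 14~GPa state therefore
remains a valid reference. It has
$E_1-E_0+P_1V_1=\frac12P_1(V_0+V_1)$, and the resulting bound on $A$
decreases with $V_f$. At $V_f=0.256$~cm$^3$/g we find
$A\le31.17-12.51+3.59=22.25$~kJ/g. For ideal mixing this gives $x<0.86$,
row (d), although a smaller nonideality would remove this bound than those
of rows (a) and (b).

The Mott scaling parameter changes accordingly. Counting every nucleus as
an atom of radius 0.91~bohr at 3.9~g/cm$^3$ gives 0.266. This is the value
0.27 with which Ref.~\cite{bastea} replaced the 0.35 of Ref.~\cite{chau}.
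Under the assumptions of row (d), the atoms actually present give
$0.266\,x^{1/3}<0.253$. Under those of row (b), they give less than 0.21
at 80~GPa. Nuclei bound in molecules or chains may well contribute to
conduction, but a scaling built on free-atom charge distributions does not
describe them.

Our bounds concern atoms and do not forbid polymerization. In fact, if the
molecules disappear by 80~GPa, ideal mixing requires them to form larger
clusters. Let $\eta'$ be the total mole fraction of species other than
N$_2$ behind the reshock. If $n_2=0$ in the final state, the log-sum
inequality bounds the sum in Eq.~(\ref{rel}) below by $n\ln(1/\eta')$.
Equation~(\ref{work}), with all the $n_j$ held fixed, bounds it above by
3.89. The mean cluster size $2/n$ then exceeds 2 for any $\eta'<0.02$, and
exceeds 2.6 for $\eta'=6\times10^{-3}$. This agrees with the polymeric
liquid found in simulations \cite{boates,driver}. Equations
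(\ref{chord})--(\ref{main}) apply equally to oxygen and hydrogen, but we
have not evaluated them for those fluids and draw no conclusion about
them.

\end{document}
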